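\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\p}{\partial}

\begin{document}

\title[The critical Sobolev inequality on Cayley graphs]{Nonexistence and existence of extremals for the critical Sobolev inequality on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Discrete Sobolev inequality, critical exponent, nilpotent groups, best constants}

\begin{abstract}
On a Cayley graph of polynomial growth, the Sobolev inequality is known to have extremals for supercritical exponents. We show that this fails at the critical exponent. For every finitely generated torsion-free nilpotent group of step two, with growth degree $Q$, and every $1<p<Q$, we give a Cayley graph on which the critical inequality has no extremal, and we identify its best constant.

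In the opposite direction, we prove that extremals exist on every lattice of a Carnot group when the generators are horizontal. This covers the usual Cayley graphs of the Heisenberg, unitriangular and free nilpotent groups, and gives positive solutions of the critical Lane--Emden equation on them.
\end{abstract}

\maketitle

\section{Introduction}

On a finitely generated group, the growth of balls determines which Sobolev inequalities hold, see \cite{VSC}. Much less is known about their best constants and extremals.

Let $\Gamma$ be a torsion-free group of polynomial growth of degree $Q$, and let $S$ be a finite generating set with $S\cap S^{-1}=\emptyset$. The Cayley graph has the edges $\{\gamma,\gamma s\}$, $s\in S$. For $1<p<Q$ we put
$$
D_su(\gamma)=u(\gamma s)-u(\gamma),\qquad E(u)=\sum_{s\in S}\sum_{\gamma\in\Gamma}|D_su(\gamma)|^p .
$$
The Sobolev inequality \cite{VSC} states that
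\begin{equation}\label{lambda}
\lambda=\lambda(\Gamma,S):=\inf\{E(u):\ u\in\ell^q(\Gamma),\ \|u\|_q=1\}
\end{equation}
is positive for $q\ge p^*:=pQ/(Q-p)$.

For $q>p^*$, Hua and Li \cite{HL} proved that \eqref{lambda} is attained on $\Z^N$. Their discrete concentration-compactness argument applies to every Cayley graph of polynomial growth. See \cite{HLM} for second order inequalities on these graphs, and \cite{HLY} for the discrete Hardy--Littlewood--Sobolev inequality, in both cases with supercritical exponents. These papers leave open the question of existence at the critical exponent. The difficulty is that a minimizing sequence may then spread out and tend to zero uniformly. We show that on Cayley graphs this really happens. From now on $q=p^*$.

A spreading sequence is governed by a continuous problem. Let $G$ be a Carnot group, that is, a simply connected nilpotent Lie group with Lie algebra $V_1\oplus\dots\oplus V_k$, where $[V_1,V_j]=V_{j+1}$ and $V_{k+1}=0$. Let $\Gamma$ be a lattice in $G$, so that $Q=\sum j\dim V_j$. We normalize the Haar measure so that $\Gamma$ has covolume one. For $s\in S$, let $X_s$ be the left-invariant vector field given by the $V_1$-component of $\log s$. These fields span $V_1$. On the space $\cD=\{W\in L^q(G): X_sW\in L^p(G)\text{ for } s\in S\}$ we define
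\begin{equation}\label{Lambda}
\cE(W)=\sum_{s\in S}\int_G|X_sW|^p,\qquad \Lambda:=\inf\{\cE(W):\ \|W\|_q=1\}.
\end{equation}
By the Folland--Stein inequality \cite{Fo}, $\Lambda>0$. The following criterion is the analogue of those of Aubin \cite{Au} and Brezis--Nirenberg \cite{BN}.

\begin{prop}\label{crit}
We have $\lambda\le\Lambda$. If $\lambda<\Lambda$, then $\lambda$ is attained.
\end{prop}

The indicator function of a vertex gives $\lambda\le2|S|$. Adding to $S$ the powers $s^K$, $s\in S$, with $K$ large, doubles $|S|$ and multiplies $\Lambda$ by $1+K^p$. So $\Gamma$ always has some Cayley graphs with extremals. Our main result is that it can have others without any.

Let $\Gamma$ be any finitely generated torsion-free nilpotent group of step exactly two. By Malcev's theory \cite[Chapter II]{Ra}, it is a lattice in a simply connected nilpotent Lie group $G$, the group $Z=\Gamma\cap[G,G]$ is a lattice in $[G,G]$, and $\Gamma/Z$ is a lattice in $G/[G,G]$. Let $c_1,\dots,c_m$ be a basis of $Z$, and let $a_1,\dots,a_d\in\Gamma$ project to a basis of $\Gamma/Z$. Then $G$ is a Carnot group with $V_1$ spanned by the $\log a_j$. For a positive integer $M$ we set
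$$
S_M=\{a_j,\ a_jc_i^{M},\ a_jc_i^{-M},\ c_i^{\,n}\ :\ 1\le j\le d,\ 1\le i\le m,\ 1\le n\le M\}.
$$

\begin{thm}\label{thm1}
Let $\Gamma$ be as above and $1<p<Q$. For all sufficiently large $M$, $\lambda(\Gamma,S_M)=\Lambda$, and this infimum is not attained.
\end{thm}

For the most familiar generating sets the answer is the opposite one. We call $S$ \emph{horizontal} if $S\subset\exp V_1$. Examples are the standard generators of the Heisenberg groups, the matrices $I+E_{i,i+1}$ in the group of integer unitriangular matrices, and the free generators of a free nilpotent group.

\begin{thm}\label{thm2}
Let $\Gamma$ be a lattice in a Carnot group of any step, generated by a horizontal set $S$, and let $1<p<Q$. Then $\lambda<\Lambda$.
\end{thm}

\begin{coro}\label{cor1}
In the situation of Theorem \ref{thm2}, $\lambda$ is attained, and the equation
\begin{equation}\label{LE}
\sum_{y\sim x}|u(x)-u(y)|^{p-2}(u(x)-u(y))=u(x)^{p^*-1},\qquad x\in\Gamma,
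\end{equation}
has a positive solution $u\in\ell^{p^*}(\Gamma)$ of finite energy.
\end{coro}

On the Heisenberg group, Theorem \ref{thm1} gives a discrete Sobolev inequality with an explicit sharp constant.

\begin{coro}\label{cor2}
Let $\Gamma$ be the discrete Heisenberg group, generated by $a_1,a_2$ with central commutator $c_1$, and let $p=2$. For large $M$ and every nonzero $u\in\ell^4(\Gamma)$,
$$
\sum_{s\in S_M}\sum_{\gamma\in\Gamma}|u(\gamma s)-u(\gamma)|^2>3\pi\Big(\sum_{\gamma\in\Gamma}|u(\gamma)|^4\Big)^{1/2},
$$
and $3\pi$ cannot be increased. For $S=\{a_1,a_2\}$, the best constant is smaller than $\pi$ and is attained.
\end{coro}

We know of no earlier result on the attainment of \eqref{lambda} at the critical exponent on a non-abelian nilpotent group. Theorem \ref{thm2} also applies to $\Z^N$, for which we make no claim of novelty. Our proof of Theorem \ref{thm1} is restricted to step two and gives no explicit bound for $M$. It does not exclude non-minimizing solutions of \eqref{LE}.

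To prove Theorem \ref{thm2} we follow Aubin and use a rescaled extremal of the limit problem as a test function. In general this extremal is not explicit and is not known to be smooth. We therefore replace the usual expansion by an average over the cosets of $\Gamma$. For Theorem \ref{thm1} we extend functions from $\Gamma$ to $G$ so that each horizontal derivative is exactly a convex combination of differences along edges. The generators $a_jc_i^{\pm M}$ make this possible in spite of the commutators. An extremal on $\Gamma$ would then give an almost extremal on $G$ with very small vertical derivatives, and a domain variation in the spirit of Pohozaev's identity rules this out.

\subsection*{Organization of the paper}
Section 2 contains two lemmas on extremals, the proof of Proposition \ref{crit}, and the deduction of the corollaries. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

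\section{Compactness and applications}

We write $\delta_h$ for the dilations of $G$ and $|g|$ for the Carnot--Carath\'eodory distance from $g$ to the identity. The Haar measure is bi-invariant. Problem \eqref{Lambda} is invariant under left translations and under $W\mapsto h^{Q/q}W\circ\delta_h$, and $C_c^\infty(G)$ is dense in $\cD$. Each $g$ is a product of a bounded number of factors $\exp(tX_s)$ with $|t|\le C|g|$, see \cite[Chapter 1]{FS}. Hence
\begin{equation}\label{transl}
\|W(\cdot\,g)-W\|_\nu\le C|g|\sum_s\|X_sW\|_\nu,\qquad 1<\nu<\infty .
\end{equation}
Since $\Gamma$ is cocompact, the word length of $\gamma\in\Gamma$ is at most $C(1+|\gamma|)$. We fix a bounded Borel set $\Omega$, of measure one, whose translates $\gamma\Omega$ partition $G$. After a right translation of $\Omega$, we may assume that the $V_1$-component of $\log g$ has mean zero on $\Omega$.

For $\nu>1$ put $F_\nu(\alpha)=|\alpha|^{\nu/2-1}\alpha$. We will use the elementary equivalences
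\begin{equation}\label{elem}
\begin{aligned}
|\beta|^\nu-|\alpha|^\nu-\nu|\alpha|^{\nu-2}\alpha(\beta-\alpha)&\simeq(|\alpha|+|\beta|)^{\nu-2}|\beta-\alpha|^2\\
&\simeq|F_\nu(\beta)-F_\nu(\alpha)|^2,
\end{aligned}
\end{equation}
whose constants depend only on $\nu$. Taking absolute values does not increase $E$ or $\cE$. So extremals and minimizing sequences will be nonnegative, and extremals will have norm one.

\begin{lem}\label{height}
There is $\epsilon_0>0$, depending only on $p$ and $q$, with the following property. Every extremal $u$ of \eqref{lambda} or of \eqref{Lambda} is bounded, and
$$
\int_{\{u>\|u\|_\infty/3\}}u^q\ge\epsilon_0 ,
$$
where on $\Gamma$ the integral is a sum.
\end{lem}

\begin{proof}
We use De Giorgi's iteration, and write the proof on $\Gamma$. It is the same on $G$. For $t>0$ let $\mu(t)=\int_{\{u>t\}}u^q$ and $\varphi=(u-t)_+$. Since $|D_s\varphi|^p\le|D_su|^{p-2}D_su\,D_s\varphi$, the Euler--Lagrange equation gives
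$$
\lambda\|\varphi\|_q^p\le E(\varphi)\le\lambda\int u^{q-1}\varphi\le\lambda\,\mu(t)^{(q-1)/q}\|\varphi\|_q .
$$
Thus for $t'>t$,
$$
(1-t/t')^q\mu(t')\le\|\varphi\|_q^q\le\mu(t)^{\alpha},\qquad \alpha=\frac{q-1}{p-1}>1 .
$$
With $t_j=(2-2^{-j})t$ we get $\mu(t_{j+1})\le2^{q(j+2)}\mu(t_j)^\alpha$. If $\mu(t)\le\epsilon_0(p,q)$, this forces $\mu(t_j)\to0$, that is, $u\le2t$. Both assertions follow.
\end{proof}

The next lemma is Lions' concentration-compactness theorem \cite{Li}, which was carried over to Carnot groups in \cite{Va}. We include a proof because our energy is anisotropic and because we also need the argument on $\Gamma$.

\begin{lem}\label{cc}
Let $W_n\ge0$, $\|W_n\|_q\to1$ and $\cE(W_n)\to\Lambda$. After left translations and dilations, a subsequence converges strongly in $\cD$ to an extremal $U$.
\end{lem}

\begin{proof}
(a) Let $\mu_j=2^{jq}|\{W_n>2^j\}|$, $j\in\Z$, so that $\sum\mu_j\ge c$. The energies of the truncations $\min\{(W_n-2^{j-1})_+,2^{j-1}\}$ add up to at most $\cE(W_n)$. The Sobolev inequality then gives $\sum\mu_j^{p/q}\le C$, and so $\sup\mu_j\ge c$. Hence there is $t_n>0$ with $t_n^q|\{W_n>t_n\}|\ge c$. After a dilation, $t_n=1$.

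(b) Let $W_n^\rho(g)$ be the mean of $W_n$ over the ball of center $g$ and radius $\rho$. By \eqref{transl}, $\|W_n-W_n^\rho\|_p\le C\rho$. For a fixed small $\rho$ there is therefore a point at which $W_n^\rho>1/2$, and we translate it to the identity. By \eqref{transl} and the Kolmogorov--Riesz theorem, a subsequence converges in $L^p_{\rm loc}$ and a.e.\ to some $U\ne0$. Moreover $X_sW_n\rightharpoonup X_sU$ in $L^p$.

(c) Choose $P\in\cD$ with $P>U$ a.e. Let $R_n=(W_n-P)_+$ and $H_n=\{R_n>0\}$. Then $1_{H_n}\to0$ a.e., and $W_n-R_n=\min\{W_n,P\}\to U$ in $L^q$. With $\theta=\|U\|_q^q\in(0,1]$, it follows that $\|R_n\|_q^q\to1-\theta$. We also have
$$
|X_sR_n|\le1_{H_n}(|X_sW_n|+|X_sP|),\qquad (1-1_{H_n})X_sW_n\rightharpoonup X_sU .
$$
Therefore $\cE(W_n)\ge\cE(U)+\cE(R_n)+o(1)$, and
$$
\Lambda\ge\cE(U)+\Lambda(1-\theta)^{p/q}\ge\Lambda\theta^{p/q}+\Lambda(1-\theta)^{p/q}.
$$
So $\theta=1$ and $\cE(U)=\Lambda$. The convergence is strong by uniform convexity.
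\end{proof}

\subsection{Proof of Proposition \ref{crit}}

Given $u$ on $\Gamma$ and $h>0$, define step functions on $G$ by
$$
\tilde u=h^{-Q/q}u(\gamma),\qquad \tilde D_su=h^{-Q/p}D_su(\gamma)\qquad\text{on }\delta_h(\gamma\Omega).
$$
Then $\|\tilde u\|_q=\|u\|_q$ and $\|\tilde D_su\|_p=\|D_su\|_p$. Let $\varphi\in C_c^\infty(G)$ and $u(\gamma)=h^{Q/q}\varphi(\delta_h\gamma)$. Since $Q/p=Q/q+1$, we have $\tilde u\to\varphi$ in $L^q$ and $\tilde D_su\to X_s\varphi$ in $L^p$ as $h\to0$. This proves $\lambda\le\Lambda$.

Assume now that $\lambda<\Lambda$, and let $u_n$ be a normalized minimizing sequence. As in (a) above, there are $t_n>0$ with $t_n^q\,\#\{u_n>t_n\}\ge c$.

Suppose first that $t_n\not\to0$. After translations, a subsequence converges pointwise to some $u\ne0$. Let $\theta=\|u\|_q^q$. The Brezis--Lieb lemma \cite{BL}, applied to $u_n$ and $D_su_n$, gives
$$
\lambda\ge E(u)+\lambda(1-\theta)^{p/q}\ge\lambda\theta^{p/q}+\lambda(1-\theta)^{p/q}.
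$$
So $\theta=1$ and $u$ is an extremal.

It remains to exclude $t_n\to0$. In that case we form the step functions with $h_n=t_n^{q/Q}$, so that $|\{\tilde u_n>1\}|\ge c$. If $x\in\Omega$ and $x\,\delta_{1/h_n}(g)\in\gamma'\Omega$, then $\gamma'$ has word length at most $C(1+|g|/h_n)$. This gives
$$
\|\tilde u_n(\cdot\,g)-\tilde u_n\|_p\le C(|g|+h_n).
$$
As in (b), after translations by elements of $\Gamma$, a subsequence of $\tilde u_n$ converges in $L^p_{\rm loc}$ and a.e.\ to some $U\neq0$. Summation by parts against $\varphi(\delta_{h_n}\gamma)$, with $\varphi\in C_c^\infty$, shows that $U\in\cD$ and $\tilde D_su_n\rightharpoonup X_sU$.

Take $P$ as in (c). By density and the first paragraph, there are functions $v_n$ on $\Gamma$ such that $\tilde v_n\to P$ in $L^q$ and, along a subsequence, a.e., while $\tilde D_sv_n\to X_sP$ in $L^p$. Let $r_n=(u_n-v_n)_+$. Let $H_n$ be the union of the cells $\delta_{h_n}(\gamma\Omega)$ such that $r_n$ is positive at $\gamma$ or at a neighbor of $\gamma$. Then $1_{H_n}\to0$ locally in measure, $\tilde u_n-\tilde r_n\to U$ in $L^q$, and
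$$
|\tilde D_sr_n|\le1_{H_n}(|\tilde D_su_n|+|\tilde D_sv_n|).
$$
As in (c), with $\theta=\|U\|_q^q\in(0,1]$, we obtain $\|r_n\|_q^q\to1-\theta$ and $E(u_n)\ge\cE(U)+E(r_n)+o(1)$. Hence
$$
\lambda\ge\Lambda\theta^{p/q}+\lambda(1-\theta)^{p/q}>\lambda,
$$
which is impossible. \qed

\subsection{Proof of Corollary \ref{cor1}}

Theorem \ref{thm2} and Proposition \ref{crit} give an extremal $u\ge0$, and a positive multiple of $u$ solves \eqref{LE}. If $u(x)=0$, the equation shows that $u$ vanishes at all neighbors of $x$. The graph is connected, so $u>0$. \qed

\subsection{Proof of Corollary \ref{cor2}}

Here $Q=q=4$. In exponential coordinates $(y,z)\in\R^2\times\R$ the Haar measure is $dy\,dz$, and
$$
X_{a_1}=\p_{y_1}-\tfrac12y_2\p_z,\qquad X_{a_2}=\p_{y_2}+\tfrac12y_1\p_z .
$$
By the theorem of Jerison and Lee \cite{JL}, the quotient $(\|X_{a_1}W\|_2^2+\|X_{a_2}W\|_2^2)/\|W\|_4^2$ is minimized by $W=((1+|y|^2)^2+16z^2)^{-1/2}$. This function satisfies $-(X_{a_1}^2+X_{a_2}^2)W=4W^3$ and $\int W^4=\pi^2/16$, so the minimum is $4\|W\|_4^2=\pi$. Thus $\Lambda=\pi$ for $\{a_1,a_2\}$ and $\Lambda=3\pi$ for $S_M$. Now apply Theorems \ref{thm1} and \ref{thm2} and Proposition \ref{crit}. \qed

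\section{Proof of Theorem \ref{thm1}}

In the exponential coordinates given by the $\log a_j$ and the $\log c_i$, we have $G=\R^d\times\R^m$ with Lebesgue measure and
$$
(y,z)(y',z')=(y+y',\,z+z'+\tfrac12[y,y']).
$$
Here $a_j=(e_j,0)$ and $Z=\Z^m$. The group $\Gamma$ projects onto $\Z^d$, and its fibers are cosets of $\Z^m$. Put $b_i=c_i^M\in\Z^m$ and $B=\{0,\pm b_1,\dots,\pm b_m\}$. Then
$$
\cE(W)=|B|\sum_{j=1}^d\|X_jW\|_p^p,\qquad X_j=\p_{y_j}+\tfrac12[y,e_j]\cdot\nabla_z .
$$
In particular, $\cE$ and $\Lambda$ do not depend on $M$. Neither do the constants $c,C$ in this section.

We first define the extension operator. Let $\rho$ be the probability density on $\R^m$ proportional to $e^{-|z|/M}$, and set
\begin{gather*}
\kappa_0(z)=\int_{[0,1]^m}\rho(z+M\theta)\,d\theta,\qquad \kappa(z)=\frac1{|B|}\sum_{b\in B}\kappa_0(z+b/2),\\
\phi(y)=\prod_{l=1}^d(1-|y_l|)_+,\qquad \Phi(y,z)=\phi(y)\kappa(z).
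\end{gather*}
Since $M$ is an integer, the $\Z^m$-translates of $\kappa$ add up to one. So $\sum_\gamma\Phi(\gamma^{-1}g)=1$ and $\int\Phi=1$. To a bounded function $u$ on $\Gamma$ we associate the locally Lipschitz function
\begin{equation}\label{ext}
w(g)=\sum_{\gamma\in\Gamma}\Phi(\gamma^{-1}g)\,u(\gamma).
\end{equation}

\begin{Step}\label{s1}
Let $M$ be large and fix $j$. There are functions $\Psi_b\ge0$, $b\in B$, with $\int\Psi_b=1/|B|$ and $\sum_{\gamma,b}\Psi_b(\gamma^{-1}g)=1$ a.e., such that for a.e.\ $g$
\begin{align}
X_jw(g)&=\sum_{\gamma,b}\Psi_b(\gamma^{-1}g)\,D_{a_jb}u(\gamma),\label{exact}\\
M|\nabla_zw(g)|&\le C\sum_{\gamma,b}\Psi_b(\gamma^{-1}g)\,|D_{a_jb}u(\gamma)-X_jw(g)|.\label{vert1}
\end{align}
Moreover,
\begin{gather}
M\|\nabla_zw\|_p\le C\sum_i\|D_{b_i}u\|_p,\label{vert2}\\
\int_G\sum_\gamma\Phi(\gamma^{-1}g)\,|u(\gamma)-w(g)|^p\,dg\le CE(u).\label{close}
\end{gather}
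\end{Step}

\begin{proof}[Proof of Step \ref{s1}]
An average of translates of $\rho$ by vectors of length at most $CM$ is a probability density which is pointwise comparable to $\rho$. This applies to $\kappa_0$ and $\kappa$. As for B-splines, differentiating the mean over the cube gives
\begin{equation}\label{spline}
\p_i\kappa=M^{-1}\big(\kappa_i(\cdot+b_i)-\kappa_i\big),\qquad 1\le i\le m,
\end{equation}
where $\kappa_i$ is again such an average.

Write $\phi(y)=(1-|y_j|)_+\,\phi_j(y)$ and $\zeta=\frac12[y,e_j]$. Neither $\phi_j$ nor $\zeta$ depends on $y_j$, and $\zeta$ is bounded on the support of $\phi_j$. For $y_j=\tau\in(0,1)$ put
$$
\kappa_-=\kappa-(1-\tau)\,\zeta\cdot\nabla\kappa,\qquad \kappa_+=(\kappa+\tau\,\zeta\cdot\nabla\kappa)(\cdot+\zeta).
$$
Let $\sigma$ be Lebesgue measure on $[0,1]$ plus point masses $1-\tau$ at $0$ and $\tau$ at $1$. By \eqref{spline},
$$
\kappa_+-\kappa_-=\int\zeta\cdot\nabla\kappa(\cdot+t\zeta)\,d\sigma(t)=\sum_i\big(\chi_i(\cdot+b_i)-\chi_i\big),
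$$
where $\chi_i=M^{-1}\zeta_i\int\kappa_i(\cdot+t\zeta)\,d\sigma(t)$. Starting from $f_b^0=|B|^{-1}\kappa_0(\cdot-b/2)$, define
$$
f_{b_i}=f^0_{b_i}+\chi_i,\qquad f_{-b_i}=f^0_{-b_i},\qquad f_0=f_0^0-\sum_i\chi_i-(1-\tau)\,\zeta\cdot\nabla\kappa .
$$
Since $B=-B$, we have $\sum f_b^0=\sum f_b^0(\cdot+b)=\kappa$. Therefore
\begin{equation}\label{marg}
\sum_bf_b=\kappa_-,\qquad\sum_bf_b(\cdot+b)=\kappa_+ .
\end{equation}
Also $|f_b-f_b^0|\le C\rho/M$, so $f_b\simeq\rho$ when $M$ is large. We set
$$
\Psi_b(y,z)=1_{(0,1)}(y_j)\,\phi_j(y)\,f_b(z),
$$
where $f_b$ depends on $y$ through $\tau$ and $\zeta$.

We have $\int\nabla\kappa\,dz=0$ and $\int\chi_i\,dz=2\zeta_i/M$. Since $\zeta$ is odd and $\phi_j$ is even, it follows that $\int\Psi_b=1/|B|$. The $\Z^m$-translates of $\kappa_-$ add up to one, so $\sum_{\gamma,b}\Psi_b(\gamma^{-1}g)=1$ a.e. Next we claim that
\begin{equation}\label{div}
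X_j\Phi(g)=\sum_b\big(\Psi_b(a_jb\,g)-\Psi_b(g)\big)\quad\text{a.e.}
\end{equation}
Indeed, for $g=(y,z)$ we have $a_jb\,g=(y+e_j,\,z+b-\zeta)$. By \eqref{marg}, both sides equal $-\phi_j\kappa_-$ when $y_j=\tau\in(0,1)$, and both equal $\phi_j(\kappa+\tau\zeta\cdot\nabla\kappa)$ when $y_j=\tau-1$. Both vanish when $|y_j|>1$. Since $X_j$ is left-invariant, \eqref{exact} follows from \eqref{div} by summation by parts.

In the same way, \eqref{spline} gives
\begin{equation}\label{dz}
M\p_{z_i}w(g)=\sum_\gamma(\phi\kappa_i)(\gamma^{-1}g)\,D_{b_i}u(\gamma).
\end{equation}
As $\phi\kappa_i\le C\Phi$, this implies \eqref{vert2}. To get \eqref{vert1}, consider a term of \eqref{dz} and let $y_j$ be the $j$-th coordinate of $\gamma^{-1}g$. Since $b_i$ is central, we can write
$$
D_{b_i}u(\gamma)=\begin{cases}
D_{a_j}u(\gamma)-D_{a_jb_i^{-1}}u(\gamma b_i)&\text{if }0<y_j<1,\\
D_{a_jb_i}u(\gamma a_j^{-1})-D_{a_j}u(\gamma a_j^{-1})&\text{if }-1<y_j<0 .
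\end{cases}
$$
Because $f_b\simeq\rho$, each difference on the right appears in \eqref{exact} with weight at least $c\,(\phi\kappa_i)(\gamma^{-1}g)$. Each is used a bounded number of times. Subtracting $X_jw(g)$ from both differences gives \eqref{vert1}.

Finally, by Jensen's inequality the left side of \eqref{close} is at most
$$
\sum_{\gamma'}\|D_{\gamma'}u\|_p^p\int\Phi(g)\,\Phi(\gamma'^{-1}g)\,dg .
$$
Suppose that $g=(y,z)$ and $\gamma'^{-1}g=(y',z')$ lie in the support of $\Phi$. Then $\gamma'$ has word length at most $C(1+(|z|+|z'|)/M)$ with respect to $S_M$. So
$$
\|D_{\gamma'}u\|_p^p\le C\big(1+|z/M|^p+|z'/M|^p\big)E(u).
$$
Since $\int\Phi\,|z/M|^p\le C$ and the translates of $\Phi$ add up to one, we obtain \eqref{close}.
\end{proof}

Suppose now that $\lambda(\Gamma,S_M)$ has an extremal $u=u_M$ for a sequence $M\to\infty$. All limits below are taken along this sequence. By Proposition \ref{crit}, $E(u)\le\Lambda$. Let $w$ be given by \eqref{ext}, and put
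$$
h=\|u\|_\infty^{q/Q},\qquad r=\min\{p,2\}>1 .
$$
Note that $\|u\|_\infty^{q-p}=h^p$, $0\le w\le\|u\|_\infty$ and $\|w\|_q\le1$.

\begin{Step}\label{s2}
We have $h\to0$, $\|w\|_q\to1$, and
\begin{gather}
\cE(w)-\Lambda\|w\|_q^p=o(h),\label{deficit}\\
\sum_j\int_G|X_jw|^{p-1}|\nabla_zw|+\int_G|\nabla_zw|^p=o(h).\label{small}
\end{gather}
\end{Step}

\begin{proof}[Proof of Step \ref{s2}]
For each $\gamma$,
$$
u(\gamma)\le\frac1M\sum_{n=1}^M\big(u(\gamma c_1^n)+|D_{c_1^n}u(\gamma)|\big)\le M^{-1/q}+(\Lambda/M)^{1/p},
$$
so $h\to0$. By \eqref{elem} with $\nu=q$,
$$
1-\|w\|_q^q\le C\int\sum_\gamma\Phi(\gamma^{-1}g)\,\big(u(\gamma)+w(g)\big)^{q-r}|u(\gamma)-w(g)|^r\,dg .
$$
If $p\le2$, \eqref{close} bounds this by $C\|u\|_\infty^{q-p}=Ch^p$. If $p>2$, we use H\"older's inequality, \eqref{close} and the identity $\frac{(q-2)p}{p-2}=q+\frac{2(q-p)}{p-2}$. They give the bound $C\|u\|_\infty^{2(q-p)/p}=Ch^2$. In both cases
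\begin{equation}\label{norm}
\|w\|_q^p\ge1-Ch^r .
\end{equation}

By \eqref{exact} and Jensen's inequality, $|B|\,\|X_jw\|_p^p\le\sum_b\|D_{a_jb}u\|_p^p$. When $p\ge2$, \eqref{elem} and \eqref{vert1} show that the difference of the two sides is at least $cM^2\int|X_jw|^{p-2}|\nabla_zw|^2$. The generators $b_i$ also belong to $S_M$, so we can use \eqref{vert2}. Altogether $E(u)\ge\cE(w)+c\,\mathcal R$, where
$$
\mathcal R=M^p\|\nabla_zw\|_p^p+\begin{cases}0&\text{if }p<2,\\ M^2\sum_j\int|X_jw|^{p-2}|\nabla_zw|^2&\text{if }p\ge2 .\end{cases}
$$
With \eqref{norm} this gives
$$
\Lambda(1-Ch^r)+c\,\mathcal R\le\Lambda\|w\|_q^p+c\,\mathcal R\le\cE(w)+c\,\mathcal R\le\Lambda .
$$
Hence \eqref{deficit} holds and $\mathcal R\le Ch^r$. The last integral in \eqref{small} is therefore $O(h^r)$. The others are at most $Ch/M$, by H\"older's inequality if $p<2$ and by the Cauchy--Schwarz inequality if $p\ge2$.
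\end{proof}

By Step \ref{s2} and Lemma \ref{cc}, there are $g_M\in G$ and $\epsilon=\epsilon_M>0$ such that, along a subsequence,
$$
W(g):=\epsilon^{-Q/q}\,w(g_M\,\delta_{1/\epsilon}g)
$$
converges strongly in $\cD$ to an extremal $U$ of \eqref{Lambda}.

\begin{Step}\label{s3}
We have $\epsilon\simeq h$.
\end{Step}

\begin{proof}[Proof of Step \ref{s3}]
Since $W\le(h/\epsilon)^{Q/q}$ and $U\ne0$, the ratio $h/\epsilon$ is bounded below. By \eqref{close},
$$
\int\sum_\gamma\Phi(\gamma^{-1}g)\,|u(\gamma)-w(g)|^q\,dg\le Ch^p\to0 .
$$
Let $t=\|u\|_\infty/4$. The triangle inequality and Lemma \ref{height} give
$$
\big\|\big(W-\tfrac14(h/\epsilon)^{Q/q}\big)_+\big\|_q=\|(w-t)_+\|_q\ge\|(u-t)_+\|_q-o(1)\ge\tfrac14\epsilon_0^{1/q}-o(1).
$$
Since $W$ converges in $L^q$, the ratio $h/\epsilon$ is also bounded above.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
After rescaling, Steps \ref{s2} and \ref{s3} say that $\epsilon\to0$, that $\cE(W)-\Lambda\|W\|_q^p=o(\epsilon)$, and that
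\begin{equation}\label{small2}
\sum_j\int|X_jW|^{p-1}|\epsilon\nabla_zW|+\int|\epsilon\nabla_zW|^p=o(\epsilon).
\end{equation}
Fix $\Theta\in C_c^\infty(G)$, and let $\Xi$ be the map which replaces $z_1$ by $z_1+\epsilon\Theta(y,z)$. For small $\epsilon$ it is a diffeomorphism, and the Jacobian of its inverse is $1-\epsilon\p_{z_1}\Theta+O(\epsilon^2)$, uniformly. The coefficients of $X_j$ do not depend on $z$, so
$$
X_j(W\circ\Xi)=(X_jW)\circ\Xi+\epsilon\,(X_j\Theta)\,(\p_{z_1}W)\circ\Xi .
$$
We change variables and use \eqref{small2} together with $|\alpha+\beta|^p\le|\alpha|^p+C(|\alpha|^{p-1}|\beta|+|\beta|^p)$. Writing $e(U)=|B|\sum_j|X_jU|^p$, we find
\begin{align*}
\cE(W\circ\Xi)&\le\cE(W)-\epsilon\int e(U)\,\p_{z_1}\Theta+o(\epsilon),\\
\|W\circ\Xi\|_q^p&=\|W\|_q^p-\epsilon\,\frac pq\int U^q\,\p_{z_1}\Theta+o(\epsilon).
\end{align*}
The Sobolev inequality for $W\circ\Xi$ now yields
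$$
\int_G\Big(e(U)-\frac pq\Lambda U^q\Big)\p_{z_1}\Theta\le0 .
$$
Replacing $\Theta$ by $-\Theta$, we see that $e(U)-\frac pq\Lambda U^q$ does not depend on $z_1$. It is integrable, so it vanishes. But its integral is $(1-p/q)\Lambda>0$.

This contradiction shows that $\lambda(\Gamma,S_M)$ is not attained for large $M$. Proposition \ref{crit} then gives $\lambda(\Gamma,S_M)=\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\setcounter{Step}{0}

Let $U$ be an extremal of \eqref{Lambda}, which exists by Lemma \ref{cc}. By Lemma \ref{height} and a dilation, we may take $U$ to be a Borel function with $0\le U\le1$. Put $V=U^{q/2}$ and $F=F_p$. For $s\in S$ and $t>0$ let
$$
T^s_tW(g)=W(g\exp(tX_s)),\qquad A_t^s=\frac{T^s_tU-U}t=\int_0^1T^s_{\theta t}X_sU\,d\theta,
$$
and define
$$
J(t)=\Lambda-\sum_s\|A^s_t\|_p^p,\qquad\omega(t)=\sum_s\|T_t^sV-V\|_2^2 .
$$
Thus $J(t)\ge0$ is the energy saved by replacing derivatives with difference quotients.

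\begin{Step}\label{t1}
For all $s$ and $t$,
\begin{equation}\label{gap}
\|T_t^sF(A_t^s)-F(A_t^s)\|_2^2\le CJ(t).
\end{equation}
Moreover $J(t)\ge ct^2$ for small $t$.
\end{Step}

\begin{proof}[Proof of Step \ref{t1}]
We drop the index $s$ and put $f=F(X_sU)$. Since $A_t$ is the mean of the functions $T_{\theta t}X_sU$, \eqref{elem} gives
$$
\int_0^1\|T_{\theta t}f-F(A_t)\|_2^2\,d\theta\le CJ(t).
$$
Comparing both $F(A_t)$ and $T_{t/2}F(A_t)$ with $T_{\theta t}f$ for $\frac12\le\theta\le1$, we get $\|T_{t/2}F(A_t)-F(A_t)\|_2^2\le CJ(t)$. Applying this twice proves \eqref{gap}.

Choose $s$ such that $f\ne0$. Then $T_1f\ne f$, because $f\in L^2$. Let $n=\lfloor1/t\rfloor$. Since $F(A_t)\to f$ in $L^2$ as $t\to0$,
$$
\|T_1f-f\|_2+o(1)=\|T_{nt}F(A_t)-F(A_t)\|_2\le Cn\,J(t)^{1/2}.
$$
This gives the lower bound.
\end{proof}

The next estimate makes up for the lack of regularity of $U$. It rests on a discrete version of the inequalities of Maz'ya and Kufner \cite{MK} for nonnegative functions.

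\begin{Step}\label{t2}
For all $K,t>0$, we have $\omega(t)\le C\big(K^2t^2+K^{-p}J(t)\big)$.
\end{Step}

\begin{proof}[Proof of Step \ref{t2}]
Fix $s$ and $g$. For $n\in\Z$ put $U_n=U(g\exp(ntX_s))$ and
$$
\alpha_n=\frac{U_{n+1}-U_n}t,\quad\sigma_n=U_n+U_{n+1},\quad\eta_n=\frac{t|\alpha_n|}{\sigma_n}\le1,\quad d_n=|F(\alpha_{n+1})-F(\alpha_n)|,
$$
with $\eta_n=0$ if $\sigma_n=0$.

Suppose that $\alpha_n<0$, and let $l=\lceil2/\eta_n\rceil\le3/\eta_n$. If $\alpha_{n+i}\le\alpha_n/2$ for all $0\le i\le l$, then $U_{n+l+1}<U_n-\sigma_n\le0$, which is impossible. So $\alpha_{n+i}>\alpha_n/2$ for one such $i$. If $\alpha_n>0$, we argue in the same way going backwards. In both cases
$$
|\alpha_n|^{p/2}\le C\sum_{|i|\le l}d_{n+i}\le C\eta_n^{-1}d_n^*,
$$
where $d^*$ is the Hardy--Littlewood maximal function of $d$ on $\Z$. The maximal theorem gives
$$
\sum_n|\alpha_n|^p\eta_n^2\le C\sum_nd_n^2 .
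$$

By \eqref{elem}, $|U_{n+1}^{q/2}-U_n^{q/2}|^2\le C\sigma_n^q\eta_n^2$. Either $\eta_n\le Kt$, or $\sigma_n<|\alpha_n|/K$. In the second case $\sigma_n^q\le C\sigma_n^p\le CK^{-p}|\alpha_n|^p$. Therefore
$$
\sum_n|U_{n+1}^{q/2}-U_n^{q/2}|^2\le CK^2t^2\sum_nU_n^q+CK^{-p}\sum_nd_n^2 .
$$
We integrate over $g\in G/\exp(t\Z X_s)$ and use \eqref{gap}.
\end{proof}

We now introduce the test functions
$$
u_a(\gamma)=h^{Q/q}\,U(\delta_h(a\gamma)),\qquad a\in\Omega^{-1},\quad h>0 .
$$
Let $N_a=\|u_a\|_q^q$, and let $\av$ denote the mean in $a$. The sets $\Omega^{-1}\gamma$ partition $G$, so $\av\sum_\gamma f(a\gamma)=\int f$ for $f\ge0$. Since $S$ is horizontal, $\delta_hs=\exp(hX_s)$. Hence
\begin{equation}\label{means}
\av\,E(u_a)=\Lambda-J(h),\qquad\av\,N_a=1 .
\end{equation}

\begin{Step}\label{t3}
Let $\omega^*(h)=\sup_{0<t\le h}\omega(t)$. Then $\av(\sqrt{N_a}-1)^2\le C\omega^*(h)$. If $X_sV\in L^2$ for all $s$, then $\av(\sqrt{N_a}-1)^2=o(h^2)$ as $h\to0$.
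\end{Step}

\begin{proof}[Proof of Step \ref{t3}]
Let $V_h=h^{Q/2}V\circ\delta_h$. Then
$$
N_a=\sum_\gamma V_h(a\gamma)^2,\qquad1=\sum_\gamma\int_\Omega V_h(a\gamma g)^2\,dg .
$$
Put
\begin{align*}
\beta_a&=\sum_\gamma\int_\Omega\big(V_h(a\gamma g)-V_h(a\gamma)\big)^2dg,\\
\xi_a&=\sum_\gamma\Big(\int_\Omega\big(V_h(a\gamma g)-V_h(a\gamma)\big)\,dg\Big)^2\le\beta_a .
\end{align*}
The triangle inequality gives $|\sqrt{N_a}-1|\le\sqrt{\beta_a}$. Each $g\in\Omega$ is a product of a bounded number of factors $\exp(tX_s)$ with $|t|\le1$. So
$$
\av\,\beta_a=\int_\Omega\|V(\cdot\,\delta_hg)-V\|_2^2\,dg\le C\omega^*(h),
$$
which proves the first assertion.

Expanding the square gives $|N_a-1|\le2\sqrt{N_a\xi_a}+\beta_a$, and so $|\sqrt{N_a}-1|\le2\sqrt{\xi_a}+\beta_a$. Together with the previous bound, this yields
$$
(\sqrt{N_a}-1)^2\le8\xi_a+2\min\{\beta_a,\beta_a^2\}.
$$
Assume that $X_sV\in L^2$ for all $s$. Given $\eta>0$, write $V=V'+V''$ with $V'\in C_c^\infty$ and $\sum_s\|X_sV''\|_2\le\eta$. We mark the corresponding quantities with primes. By \eqref{transl}, $\av\,\xi''_a\le\av\,\beta''_a\le C\eta^2h^2$. By Taylor's formula and the centering of $\Omega$, $\beta_a'=O(h^2)$ and $\xi_a'=O(h^4)$, uniformly in $a$. Finally,
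$$
\xi_a\le2\xi_a'+2\xi_a'',\qquad\min\{\beta_a,\beta_a^2\}\le16(\beta_a')^2+4\beta_a'' .
$$
Hence $\limsup_{h\to0}h^{-2}\,\av(\sqrt{N_a}-1)^2\le C\eta^2$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
By Proposition \ref{crit}, it suffices to exclude $\lambda=\Lambda$. In that case $E(u_a)\ge\Lambda N_a^{p/q}$ for a.e.\ $a$. For $N\ge0$ we have
$$
N^{p/q}\ge1+\frac pq(N-1)-C(\sqrt N-1)^2 .
$$
Taking means and using \eqref{means}, we obtain for every $h>0$
\begin{equation}\label{last}
J(h)\le C\,\av(\sqrt{N_a}-1)^2 .
\end{equation}
By Step \ref{t3}, $J(t)\le C\omega^*(h)$ for all $t\le h$. Step \ref{t2}, with $K$ large, then gives $\omega^*(h)\le Ch^2+\frac12\omega^*(h)$. Since $V\in L^2$, $\omega^*(h)$ is finite, and so $\omega^*(h)\le Ch^2$. This means that $X_sV\in L^2$ for all $s$.

Now \eqref{last} and the second part of Step \ref{t3} give $J(h)=o(h^2)$. This contradicts Step \ref{t1}.
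\end{proof}

\end{document}
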